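\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{df}{Definition}[section]
\newtheorem{pr}[df]{Proposition}
\newtheorem{Th}[df]{Theorem}
\newtheorem{lm}[df]{Lemma}
\newcommand{\R}{\mathbf R}
\newcommand{\A}{{\rm A}}
\newcommand{\D}{\mathcal D}
\newcommand{\p}{\partial}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\pf}{\noindent{\it Proof.} }
\newcommand{\qed}{\hfill$\Box$\medskip}

\begin{document}
\title{\bf Solvability of an Initial-Boundary Value Problem for a Third Order
Dispersive System without Parabolicity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a linear system on the half-line made of a third order dispersion term
and a second order operator with time dependent matrix coefficients. Aiki and
Iguchi solved it, with a gain of one derivative, when that operator is strongly
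elliptic. We determine exactly when their conclusion holds. For coefficients
that are only measurable in time, the criterion is exponential stability along
rays. In their higher regularity classes it reduces to a condition on the
eigenvalues of one matrix. We also characterize well-posedness without the gain
when the coefficients have two time derivatives, and we show that this
characterization is false when they have only one.
\end{abstract}

\section{Introduction}
We are concerned with two initial-boundary value problems on the half-line,
posed for $0<t<T$. For $\alpha<0$,
\begin{equation}\label{neg}
\left\{\begin{array}{ll}
u_t=\alpha u_{xxx}+\A u+f,& x>0,\ t>0,\\
u(x,0)=u_0(x),& x>0,\\
u_x(0,t)=0,& t>0,
\end{array}\right.
\end{equation}
and for $\alpha>0$,
\begin{equation}\label{pos}
\left\{\begin{array}{ll}
u_t=\alpha u_{xxx}+\A u+f,& x>0,\ t>0,\\
u(x,0)=u_0(x),& x>0,\\
u(0,t)=e,\quad u_x(0,t)=0,& t>0.
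\end{array}\right.
\end{equation}
The unknown $u$ has $m$ components, $e$ is a constant vector, and
$\A=A_0\p_x^2+A_1\p_x+A_2$. The $A_j=A_j(w)$ are smooth $m\times m$ matrix
functions of a given vector $w(x,t)$.

Aiki and Iguchi \cite{AI} introduced these problems to study a vortex filament
with axial flow. Assuming that $A_0(w)+A_0(w)^*$ is positive definite for every
$w$, they obtained a unique solution in a space $X^l$ when $w$ lies in a space
$Z^l$ (see section 2). For $l=0$ this means $w\in L^\infty(0,T;H^1)$ and
$u\in C([0,T];H^2)\cap L^2(0,T;H^3)$, so the solution gains one derivative.
The linearized filament equation
\begin{equation}\label{vf}
u_t=\alpha u_{xxx}+v\times u_{xx}+3\alpha u_{xx}\times(v\times v_x)+f,
\end{equation}
where $v$ is given, does not satisfy their assumption, and a viscosity term was
added to it in \cite{AI2}.

We impose no sign condition. By a \emph{ray of frequency} $\xi\in\R$ we mean a
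segment $x=x_0+3\alpha\xi^2t$ contained in the closed space-time domain. Put
\[
B=A_1-\p_xA_0-\frac{1}{3\alpha}A_0^2 .
\]
In the two conditions below the coefficients are evaluated on the ray, and the
positive constants $K,\delta$ are independent of the ray and of $\xi$.
\begin{itemize}
\item[(E)] On every ray, the solutions of $\dot Y=-\xi^2A_0Y$ satisfy
$|Y(t)|\le Ke^{-\delta\xi^2(t-s)}|Y(s)|$ for $s\le t$.
\item[(R)] On every ray, the solutions of $\dot Y=(-\xi^2A_0+i\xi B)Y$ satisfy
$|Y(t)|\le K|Y(s)|$ for $s\le t$.
\end{itemize}
Our results, valid for both signs of $\alpha$, are the following.
\begin{enumerate}
\item For $l=0$, the conclusion of \cite{AI} holds if and only if (E) holds.
For $l\ge1$, it holds if and only if all eigenvalues of the single matrix
$A_0(0)$ have positive real part (Theorem \ref{main1}). In particular, the
system may be backward parabolic on an arbitrarily large bounded region.
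\item For $w\in Z^2$, the problems are well-posed in $H^2$, with no gain
required, if and only if (R) holds (Theorem \ref{main2}). This covers
(\ref{vf}) without viscosity.
\item The second statement is false for $w\in Z^1$, even for one real equation
(Theorem \ref{main3}). We do not have a substitute for (R) in that class.
\end{enumerate}

Conditions on the coefficients along rays go back to the theory of
Schr\"odinger type equations; see Mizohata \cite{Mi}. For a single third order
equation on the line with time independent coefficients, $L^2$ well-posedness
was characterized by Tarama \cite{Ta} and Mizuhara \cite{Mz}, and the
combination $A_1-A_0^2/(3\alpha)$ comes from that work. Kim \cite{Ki} treated
orders five and six. For a real equation with time dependent coefficients,
Akhunov \cite{Ak2} gave a sufficient condition and an ill-posedness theorem.
Ambrose and Wright \cite{AW} showed in the periodic case that dispersion can
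compensate backward diffusion. Systems were studied by Akhunov \cite{Ak1} under
decay assumptions, and by Chihara \cite{Ch} for fourth order equations on the
torus. All these works concern the Cauchy problem.

The natural tool for a single equation is the gauge transformation which
removes the second order term. Under (E) or (R) this gauge can be unbounded, so
we proceed differently. We make the system parabolic near infinity only, and we
separate the boundary from the interior by exponential weights of the kind used
by Kato \cite{Ka}. Under (E), the interior estimate follows from the wave packet
transform \cite{CF}. Under (R), we localize in frequency by resolvents of a
matrix first order operator and estimate each piece with a Lyapunov matrix
integrated along rays. This controls only time averages. To pass to a pointwise
bound we pair with the adjoint equation, as in the semigroup criterion of
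Gomilko \cite{Go} and Shi and Feng \cite{SF}.

Section 2 fixes the function spaces. Section 3 introduces the compatibility
conditions and reduces higher regularity to the case $l=0$. Section 4 treats
the regularized system. The first main theorem is proved in section 5 and the
second in section 6. Section 7 contains the counterexample.

\section{Function Spaces}
We work on $\Omega=\R_+$, or on $\Omega=\R$ when this is stated. Functions are
complex valued. The norm of $H^j=H^j(\Omega)$ is $\|\cdot\|_j$, and
$\|\cdot\|=\|\cdot\|_0$. We write $(\cdot,\cdot)$ and
$\langle\cdot,\cdot\rangle$ for the inner products of $L^2$ and $\mathbf C^m$.
We abbreviate $C^i([0,T];H^j)$ and $L^q(0,T;H^j)$ to $C^iH^j$ and $L^qH^j$, and
$C^0H^j$ to $CH^j$. For an integer $l\ge0$, set
\begin{gather*}
\tilde X^l=\bigcap_{j=0}^lC^jH^{2+3(l-j)},\qquad
X^l=\tilde X^l\cap\bigcap_{j=0}^lH^j(0,T;H^{3+3(l-j)}),\\
Y^l=\Big\{f\in\bigcap_{j=0}^{l-1}C^jH^{3(l-j)-1};\ \p_t^lf\in L^2H^1\Big\},\qquad
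Z^l=\Big\{w\in\bigcap_{j=0}^{l-1}C^jH^{3(l-j)-1};\ \p_t^lw\in L^\infty H^1\Big\},\\
G^l=\bigcap_{j=0}^{l-1}H^j(0,T;H^{3(l-j)})\quad(l\ge1).
\end{gather*}
The spaces $X^l,Y^l,Z^l$ are those of \cite{AI}. The condition $f\in G^l$ does
not appear in the statements of the arXiv version of \cite{AI}, although its
norm occurs in estimate (5.2) there. It is needed for the conclusion
$u\in X^l$: already for $w=0$ the equation forces $f\in G^l$, while
$Y^l\not\subset G^l$. We ask the same of $w$, so that $\A u\in G^l$.

Let $P=\alpha\p_x^3+\A$ and $L=\p_t-P$. Put $\Gamma u=u_x(0)$ if $\alpha<0$ and
$\Gamma u=(u(0),u_x(0))$ if $\alpha>0$. Define
\[
H^2_\Gamma=\{u\in H^2;\ \Gamma u=0\},\qquad
F=\{f\in L^1H^2;\ \Gamma f\in L^2(0,T)\},
\]
with the natural norms. On $\R$ we take $\Gamma=0$. The space $F$ contains
$L^2H^2$ and $L^1H^2_\Gamma$, and $C_0^\infty((0,T);H^2)$ is dense in it.

It is convenient to allow general coefficients $A_j(x,t)$, subject to one of
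the following hypotheses.
\begin{itemize}
\item[(H0)] $A_j$ is bounded and $\p_xA_j\in L^\infty(0,T;L^2+L^\infty)$.
\item[(H1)] $\p_x^iA_j$ is bounded for $0\le i\le4$, and
$\p_tA_j\in L^\infty H^2\cap H^1(0,T;H^1)$.
\end{itemize}
For $A_j=A_j(w)$, (H0) holds if $w\in Z^0$ and (H1) holds if $w\in Z^2$. Under
(H0), $A_j$ is uniformly H\"older continuous of order $1/2$ in $x$. By the usual
product and composition estimates, $A_j(w)-A_j(0)$ belongs to $Z^l$, or to
$Z^l\cap G^l$, whenever $w$ does.

A ray crosses an interval of length $d$ in time $d/(3|\alpha|\xi^2)$. Hence
bounded frequencies, and the part of a ray lying over an interval of fixed
length, affect only the constant $K$ in (E) and (R). We use this freely.

\section{Compatibility Conditions}
For $u_0\in H^{2+3l}$, $f\in Y^l$ and $w\in Z^l$, define $Q_0=u_0$ and
\[
Q_{j+1}=\sum_{i=0}^j\binom ji(\p_t^iP)|_{t=0}\,Q_{j-i}+\p_t^jf|_{t=0},
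\qquad 0\le j<l.
\]
Then $Q_j\in H^{2+3(l-j)}$.

\begin{df}
The data satisfy the compatibility conditions up to order $l$ if $u_0$
satisfies the boundary conditions and $\Gamma Q_j=0$ for $1\le j\le l$.
\end{df}

Fix a smooth function $\zeta$ with $\zeta=1$ for $x\le1$ and $\zeta=0$ for
$x\ge2$. Subtracting $\zeta e$ from $u$ preserves all the assumptions made
below, so from now on $e=0$. Both problems then read
\begin{equation}\label{ibvp}
Lu=f,\qquad u(0)=u_0,\qquad \Gamma u=0 .
\end{equation}
A solution is a function in $CH^2_\Gamma$ which has the initial value $u_0$ and
satisfies the equation in the sense of distributions.

\begin{df}
Problem {\rm(\ref{ibvp})} is \emph{solvable in $X^0$} if, on every interval
$[0,T']\subset[0,T]$, it has exactly one solution in $X^0$ for each
$u_0\in H^2_\Gamma$ and $f\in L^2H^1$. It is \emph{well-posed in $H^2$} if, on
every such interval, it has exactly one solution for each $u_0\in H^2_\Gamma$
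and $f\in L^1H^2_\Gamma$.
\end{df}

In either case the closed graph theorem bounds the solution by the data. The
constant is independent of $T'$, because $f$ can be extended by zero. In
particular, well-posedness in $H^2$ implies
\begin{equation}\label{wp}
\|u(t)\|_2\le C\Big(\|u(s)\|_2+\int_s^t\|Lu\|_2\,dr\Big),\qquad 0\le s\le t\le T,
\end{equation}
for all $u\in C([s,t];H^2)$ that vanish for $x<1$ and satisfy
$Lu\in L^1(s,t;H^2)$. To see this, apply the bound to
$\min\{1,(r-s)_+/h\}\,u(r)$ and let $h\to0$.

\begin{lm}\label{reg}
Let $l\ge1$ and $\kappa\in\{1,2\}$. Suppose that each $A_j$ is the sum of a
function in $W^{3l-1,\infty}(\R_+)$ and an element of $Z^l$, and that
$\p_t^lA_j\in L^2H^\kappa$. Suppose that a linear map assigns to
$v_0\in H^2_\Gamma$ and $g\in L^2H^\kappa$ a solution $v$ of $Lv=g$,
$v(0)=v_0$, such that $V=\int_0^tv\,ds\in CH^{\kappa+2}$ and
\begin{equation}\label{base}
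\|v(t)\|_2+\|V(t)\|_{\kappa+2}\le
C\big(\|v_0\|_2+\|g\|_{L^2(0,t;H^\kappa)}\big),\qquad 0\le t\le T.
\end{equation}
Let $u_0\in H^{2+3l}$ and $f\in Y^l$, with $\p_t^lf\in L^2H^\kappa$, satisfy
the compatibility conditions up to order $l$. Then {\rm(\ref{ibvp})} has a
solution $u\in\tilde X^l$, and $\p_t^lu$ lies in the range of this map. The
norm of $u$ in $C^lH^2\cap CH^{\kappa+2}$ is bounded in terms of $C$, $T$ and
the stated norms of the data and coefficients.
\end{lm}

\pf For $v\in CH^2_\Gamma$ with $V\in CH^{\kappa+2}$, put
\[
u[v]=\sum_{j<l}\frac{t^j}{j!}Q_j+\int_0^t\frac{(t-s)^{l-1}}{(l-1)!}v(s)\,ds .
\]
Then $\p_t^ju[v]\in CH^{\kappa+2}$ for $j<l$. We solve
\[
Lv=\p_t^lf+\sum_{j<l}\binom lj(\p_t^{l-j}\A)\,\p_t^ju[v],\qquad v(0)=Q_l,
\]
by iteration. Let $d_n(t)$ be the supremum over $[0,t]$ of the squared left
side of (\ref{base}) for the $n$-th difference of iterates. Then
$d_{n+1}(t)\le\int_0^tb\,d_n\,ds$ with a fixed $b\in L^1(0,T)$. So the
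iteration converges, with the asserted bound. For $u=u[v]$ we have $\Gamma u=0$
and $\p_t^l(Lu-f)=0$. By the definition of $Q_j$, also $\p_t^j(Lu-f)=0$ at
$t=0$ for $j<l$. Hence $Lu=f$. Finally,
\begin{equation}\label{conv}
\alpha\p_x^3\p_t^ju=\p_t^{j+1}u-\p_t^jf-\p_t^j(\A u),\qquad j<l .
\end{equation}
By induction on $r\ge2$, this gives $\p_t^ju\in CH^{\min\{r,\,2+3(l-j)\}}$ for
all $j\le l$. Thus $u\in\tilde X^l$. \qed

\section{Construction and Estimate of the Solution for a Regularized System}
\subsection{Systems which are parabolic near infinity}
We use the following special case of \cite[Theorems 5.1 and 6.1]{AI}: if
$\A=\p_x^2$, then (\ref{ibvp}) has a solution in $X^0$ for all
$u_0\in H^2_\Gamma$ and $f\in L^2H^1$. On $\R$ the same fact follows by the
Fourier transform.

\begin{lm}\label{par}
Let $\Omega=\R_+$ or $\R$. Assume {\rm(H0)}, and that $A_0+A_0^*\ge\delta>0$
for $|x|\ge R$. For $u_0\in H^2_\Gamma$ and $f=f_1+f_2\in L^2H^1+F$, problem
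{\rm(\ref{ibvp})} has a unique solution in $X^0$, and
\begin{equation}\label{parest}
\|u\|_{X^0}\le C\big(\|u_0\|_2+\|f_1\|_{L^2H^1}+\|f_2\|_F\big).
\end{equation}
Here $C$ depends only on $\alpha,T,R,\delta$ and the bounds in {\rm(H0)}.
\end{lm}

\pf Let $\vartheta'\in C_0^\infty(\R)$ be non-negative and equal to $1$ on
$[-R,R]$, and put $p=e^{-\Lambda\alpha\vartheta}$. For large $\Lambda$, the
matrix $3\alpha p'-p(A_0+A_0^*)$ is uniformly negative definite. Set $z=u_{xx}$
and $g=\A u+f$. Since $u_{tx}=0$ on the boundary, integration by parts gives
\begin{align*}
\frac12\frac d{dt}(pz,z)={}&\frac{3\alpha}2(p'z_x,z_x)+\alpha\re(p''z_x,z)
-\re(g_x,(pz)_x)\\
&+\Big[\frac\alpha2p|z_x|^2+\alpha p'\re\langle z_x,z\rangle\Big]_{x=0},
\end{align*}
where the bracket is absent on $\R$. If $\alpha<0$, the bracket is at most
$C|z(0)|^2$. If $\alpha>0$, then $u_t(0)=0$ gives $\alpha z_x(0)=-g(0)$, so the
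bracket is at most $C(|z(0)|^2+|g(0)|^2)$. The part of $g$ coming from $f_2$ is
handled by
\[
-(f_{2x},(pz)_x)=(f_{2xx},pz)+[p\langle f_{2x},z\rangle]_{x=0}.
\]
To justify these steps for $u\in X^0$, apply them to the averages
$h^{-1}\int_t^{t+h}u\,ds$ and the corresponding averages of $g$. By the
equation $u_t=\alpha u_{xxx}+g$, the averages of $u$ lie in $C^1H^2\cap CH^4$.
The resulting inequality, integrated in time, passes to the limit $h\to0$.

The terms that are quadratic in $z_x$ are now negative definite. The others are
absorbed by means of $\|z\|_{L^\infty}\le\epsilon\|z_x\|+C_\epsilon\|z\|$.
Adding $\frac d{dt}\|u\|^2\le C\|u\|(\|u\|_3+\|f\|)$ and using Gronwall's
inequality, we obtain (\ref{parest}) and uniqueness.

The estimate is uniform for the operators $(1-\theta)\p_x^2+\theta\A$,
$0\le\theta\le1$. As maps from $X^0$ to $L^2H^1$, these depend Lipschitz
continuously on $\theta$. The method of continuity therefore gives existence
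for $f\in L^2H^1$, and the general case follows by density. \qed

\subsection{Reduction to the whole line}
Extend the coefficients to $x<0$ by a reflection that matches four derivatives.
Take cutoffs $\chi_n$ with uniformly bounded derivatives, equal to $1$ on
$[0,n]$ and to $0$ outside $(-1,n+1)$. Our regularization is
\[
L^n=\p_t-\alpha\p_x^3-\chi_n\A-(1-\chi_n)\p_x^2 .
\]
Lemma \ref{par} applies to $L^n$ on $\R_+$ and on $\R$, with constants that
depend on $n$. If $L$ satisfies one of (H0), (H1), (E), (R) on $\R_+$, then
$L^n$ satisfies the same condition on $\R$, uniformly in $n$. For (E) and (R),
note that $A_0=I$ and $B=-I/(3\alpha)$ where $\chi_n$ vanishes identically.

\begin{lm}\label{glue}
Assume {\rm(H0)}, and let $(\mathcal X,\mathcal Y)$ be $(X^0,L^2H^1)$ or
$(CH^2,F)$. Suppose that, uniformly in $n$, every $u\in X^0$ on $\R$ with
$L^nu=f+g$, $f\in\mathcal Y$, $g\in L^2H^1$, and $g$ supported in $0\le x\le2$,
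satisfies
\begin{align}
\|u\|_{\mathcal X}&\le C\big(\|u(0)\|_2+\|f\|_{\mathcal Y}+\|g\|_{L^2H^1}\big),
\label{la}\\
\|u\|_{L^2(0,T;H^3(0,2))}&\le C\big(\|u(0)\|_2+\|f\|_{\mathcal Y}\big)
\quad\text{if }g=0.\label{lb}
\end{align}
Then, uniformly in $n$, every $u\in X^0$ on $\R_+$ with $\Gamma u=0$ and
$L^nu=f\in\mathcal Y$ satisfies
\begin{equation}\label{half}
\|u\|_{\mathcal X}\le C\big(\|u(0)\|_2+\|f\|_{\mathcal Y}\big).
\end{equation}
\end{lm}

\pf Write $N=\|u(0)\|_2+\|f\|_{\mathcal Y}$. Take a smooth nondecreasing $\phi$
with $\phi=0$ for $x\le2$ and $\phi'=\Lambda$ for $x\ge3$. Let $\tilde L$ be
$e^{-\phi}L^ne^{\phi}$ if $\alpha>0$, and $e^{\phi}L^ne^{-\phi}$ if $\alpha<0$.
Its second order coefficient is that of $L^n$ plus $3|\alpha|\phi'$. For large
$\Lambda$, Lemma \ref{par} therefore applies to $\tilde L$ with $R=3$,
uniformly in $n$.

Let $\alpha>0$. Since $\tilde L(e^{-\phi}u)=e^{-\phi}f$, we have
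$\|e^{-\phi}u\|_{X^0}\le CN$. This bounds $\zeta u$ in $X^0$ and
$[L^n,\zeta]u$ in $L^2H^1$. Now apply (\ref{la}) to $(1-\zeta)u$, extended by
zero.

Let $\alpha<0$. Extend $u(0)$ and $f$ to $\R$, and let $u^1\in X^0$ solve the
Cauchy problem for $L^n$ with these data. By (\ref{la}) and (\ref{lb}),
$\|u^1\|_{\mathcal X}+\|[L^n,\zeta]u^1\|_{L^2H^1}\le CN$. On $\R_+$, solve
\[
\tilde Lu^2=\zeta f+[L^n,\zeta]u^1,\qquad u^2(0)=\zeta u(0),\qquad \Gamma u^2=0 .
\]
Then $\|u^2\|_{X^0}\le CN$. The data of this problem are supported where
$\phi=0$, so $(1-\zeta)u^1+e^{-\phi}u^2$ solves the same problem as $u$. By
uniqueness it equals $u$. \qed

\section{Solving the System with a Gain of One Derivative}
\subsection{The estimate on the whole line}
\begin{pr}\label{lineE}
Assume {\rm(H0)} and {\rm(E)} on $\R$. If $u\in X^0$ and $Lu=f\in L^2H^1$, then
$\|u\|_{X^0}\le C(\|u(0)\|_2+\|f\|_{L^2H^1})$. The constant depends only on
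$\alpha$, $T$ and the constants in {\rm(H0)} and {\rm(E)}.
\end{pr}

\pf The function $z=u_{xx}$ satisfies $z_t=\alpha z_{xxx}+(A_0z_x+g)_x$, where
\[
\|g\|\le\epsilon\|z_x\|+C_\epsilon\|u\|_2+\|f\|_1
\]
for every $\epsilon>0$. Fix $\varphi\in C_0^\infty(-1,1)$ with $\|\varphi\|=1$.
For $0<\rho<1$, put $\varphi_\rho=\rho^{-1/2}\varphi(\cdot/\rho)$ and
\[
W_jh(x,\xi)=\frac1{\sqrt{2\pi}}\int\varphi_\rho^{(j)}(x-y)e^{i\xi(x-y)}h(y)\,dy,
\qquad W=W_0 .
\]
Then $\p_xW_jh=W_jh_x=i\xi W_jh+W_{j+1}h$. Plancherel's theorem in $\xi$ and
the H\"older continuity of $A_0$ give, in $L^2(dx\,d\xi)$,
\[
\|Wh\|=\|h\|,\qquad\|W_jh\|\le C\rho^{-j}\|h\|,\qquad
\|W(A_0h)-A_0Wh\|\le C\rho^{1/2}\|h\| .
\]
For $v=Wz$ we find $v_t+3\alpha\xi^2v_x+(\xi^2A_0-2i\alpha\xi^3)v=N$, where
\[
N=i\xi\{W(A_0z_x)-A_0Wz_x\}+i\xi(3\alpha W_2z+A_0W_1z+Wg)
+\alpha W_3z+W_1(A_0z_x+g).
\]
On the region $|\xi|\ge\Xi\ge1$, therefore,
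\[
\|N/\xi\|\le C\big(\rho^{1/2}+(\rho\Xi)^{-1}\big)\|z_x\|+C_\rho(\|z\|+\|g\|).
\]
For fixed $\xi$ we integrate the equation for $v$ along rays. By (E) and
Young's inequality,
\[
\int_0^t\|\xi v\|_{L^2_x}^2\,ds\le C\|v(0)\|^2_{L^2_x}
+C\int_0^t\|N/\xi\|^2_{L^2_x}\,ds .
\]
Integrate this over $|\xi|\ge\Xi$ and use
$\|z_x\|\le\|\xi v\|_{L^2(|\xi|\ge\Xi)}+C_{\rho,\Xi}\|z\|$. Choosing first
$\rho$, then $\Xi$, and then $\epsilon$, we absorb the terms with $z_x$ and get
\[
\int_0^t\|z_x\|^2ds\le C\|u(0)\|_2^2+C\int_0^t(\|u\|_2^2+\|f\|_1^2)\,ds .
\]
The ordinary energy identity gives
$\frac d{dt}\|u\|_2^2\le C(\|u\|_3^2+\|f\|_1^2)$. Gronwall's inequality
completes the proof. \qed

\subsection{Existence}
Assume (H0) and (E) on $\R_+$. Proposition \ref{lineE} and Lemma \ref{glue}
give (\ref{half}) for $L^n$, with $(\mathcal X,\mathcal Y)=(X^0,L^2H^1)$. For
$u\in X^0$ we have $(L^n-L)u\to0$ in $L^2H^1$, so the same estimate holds for
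$L$. It holds uniformly when $\A$ is replaced by $\A+\lambda\p_x^2$,
$0\le\lambda\le\lambda_0$, since this preserves (E) with the same constants.
For large $\lambda_0$, Lemma \ref{par} applies at $\lambda=\lambda_0$. By the
method of continuity, (\ref{ibvp}) is solvable in $X^0$.

Now let $l\ge1$ and $w\in Z^l$. Estimate (\ref{base}) holds with $\kappa=1$.
For compatible data $u_0\in H^{2+3l}$ and $f\in Y^l$, Lemma \ref{reg} gives a
solution $u\in\tilde X^l$ with $\p_t^lu\in X^0$. If moreover $w,f\in G^l$, then
$\p_t^jf$ and $\p_t^j(\A u)$ lie in $L^2H^{3(l-j)}$ for $j<l$. Downward
induction on $j$ in (\ref{conv}) then yields $u\in X^l$.

Since $Z^l\subset CH^2$ for $l\ge1$, we have $w\to0$ as $x\to\infty$, uniformly
in $t$. Suppose that the eigenvalues of $A_0(0)$ have positive real part.
Lyapunov's theorem gives a matrix $H>0$ with $HA_0(0)+A_0(0)^*H=2I$. Then
$HA_0(w)+A_0(w)^*H\ge I$ for all large $x$. Differentiating
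$\langle HY,Y\rangle$ shows that (E) holds.

\subsection{Necessity}
Assume (H0) and solvability in $X^0$. Consider a ray $x(t)$ in $x\ge1$,
starting at time $s$, and a solution of $\dot Y=-\xi^2A_0Y$ on it. Put
$\eta(t)=\min\{1,\xi^2(t-s)_+\}$ and
\[
u=e^{i(\xi x-\alpha\xi^3t)}\varphi_\rho(x-x(t))\,\eta(t)Y(t).
\]
For fixed $\rho$ and large $|\xi|$, we have
$\|u\|_j\ge\frac12|\xi|^j|\eta Y|$ for $j=2,3$. The H\"older continuity of
$A_0$ gives
\[
\|Lu\|_1\le C|\xi|\,|\dot\eta Y|+\big(C\rho^{1/2}|\xi|^3+C_\rho\xi^2\big)|\eta Y| .
\]
Insert this in the $X^0$ estimate on $[0,t]$. The last term is absorbed if
$\rho$ is small and $|\xi|$ is large. Since $|Y|\le C|Y(s)|$ on
$[s,s+\xi^{-2}]$, we obtain
\[
|Y(t)|^2+\xi^2\int_s^t|Y(r)|^2dr\le C|Y(s)|^2 .
\]
We conclude as in Datko's theorem \cite{Da}. The same bound from time $r$ gives
$|Y(t)|^2\le C|Y(r)|^2$, so $\xi^2(t-s)|Y(t)|^2\le C^2|Y(s)|^2$. Hence $|Y|$ is
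at least halved in time $4C^2\xi^{-2}$, and (E) follows.

Next let $l\ge1$ and $w\in Z^l\cap G^l$. Suppose that all compatible data with
$f\in Y^l\cap G^l$ have a unique solution in $X^l$. The closed graph theorem
gives
\[
\|u\|_{X^l}\le C\big(\|u(0)\|_{2+3l}+\|Lu\|_{Y^l\cap G^l}\big).
\]
Apply this to $u(x-n,t)$ with $u\in C_0^\infty(\R\times[0,T])$, and let
$n\to\infty$. The contribution of $A_j(w)-A_j(0)$ tends to zero. So the
estimate holds on $\R$ for the constant coefficients $A_j(0)$. By density it
applies to the solutions of the homogeneous equation whose initial data have
Fourier transform in $C_0^\infty$. Concentrating the transform at $\xi$, we get
\[
\xi^2\int_0^T\big|e^{t(-\xi^2A_0(0)+i\xi A_1(0)+A_2(0))}p\big|^2dt\le C|p|^2,
\qquad p\in\mathbf C^m .
\]
Put $r=\xi^2t$ and let $\xi\to\infty$. Fatou's lemma gives
$\int_0^\infty|e^{-rA_0(0)}p|^2dr<\infty$. Thus every eigenvalue of $A_0(0)$
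has positive real part. This completes the proof of the first main theorem.

\begin{Th}\label{main1}
Let $\alpha\ne0$ and $T>0$, and let $A_0,A_1,A_2$ be arbitrary smooth matrices.
The following holds for {\rm(\ref{neg})} and for {\rm(\ref{pos})}.
\begin{itemize}
\item[\rm(i)] Let $w\in Z^0$, or more generally assume {\rm(H0)}. The problem
is solvable in $X^0$ if and only if {\rm(E)} holds.
\item[\rm(ii)] Let $l\ge1$ and $w\in Z^l\cap G^l$. The following are equivalent.
\begin{itemize}
\item[\rm(a)] There is a unique solution in $X^l$ for all $u_0\in H^{2+3l}$ and
$f\in Y^l\cap G^l$ satisfying the compatibility conditions up to order $l$.
\item[\rm(b)] Condition {\rm(E)} holds.
\item[\rm(c)] All eigenvalues of $A_0(0)$ have positive real part.
\end{itemize}
If $G^l$ is dropped from the assumptions on $w$ and $f$, then {\rm(c)} still
gives a unique solution $u\in\tilde X^l$, and $\p_t^lu\in X^0$.
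\end{itemize}
\end{Th}

Condition (c) is not enough for $l=0$, because $w$ may travel with a wave
packet. In fact, the problem is solvable in $X^0$ for \emph{every} $w\in Z^0$
if and only if, for each $R$, the systems $Y'=-A_0(b(r))Y$ with measurable $b$,
$|b|\le R$, are exponentially stable uniformly in $b$. Sufficiency is immediate
from (i). If this stability fails, there are functions $b_n$ with $|b_n|\le R$
whose propagators over $[0,n]$ have norm greater than $1/2$. Take disjoint
intervals $[t_n,t_n+n\xi_n^{-2}]$ and rays $x_n(t)$ of frequency $\xi_n$ over
them. Let $w=b_n(\xi_n^2(t-t_n))\chi(x-x_n(t))$ on these intervals and $w=0$
elsewhere, where $\chi\in C_0^\infty$ and $\chi(0)=1$. Then $w\in Z^0$, and (E)
fails.

\section{Solving the System without the Gain}
Throughout this section we assume (H1). Put $\D=\p_x+A_0/(3\alpha)$. Expanding
$\D^3$ gives
\[
P=\alpha\D^3+B\D+B_0,\qquad
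B\in L^\infty(0,T;W^{3,\infty}),\quad B_0\in L^\infty(0,T;W^{2,\infty}).
\]
Hence $[L,\D]=\p_tA_0/(3\alpha)-[B,\D]\D-[B_0,\D]$ is a first order operator
with coefficients in $W^{1,\infty}$. On $\R$, for large $\lambda$, the operator
$(\lambda+\D)^2$ is an isomorphism from $H^2$ to $L^2$, and
\begin{equation}\label{comm}
\|[L,(\lambda+\D)^2]u\|\le C\|u\|_2 .
\end{equation}
For $|\xi|\ge1$, set
\[
c=3\alpha\xi^2,\qquad {\rm e}_\xi=e^{i(\xi x-\alpha\xi^3t)},\qquad
M=\frac1{3\alpha}\Big(A_0+\frac B{i\xi}\Big),\qquad D=\p_x+M .
\]
The equation in (R) is $\dot Y=-cMY$. Expanding $(i\xi+\D)^3$, we get
\begin{equation}\label{id}
{\rm e}_\xi^{-1}L\,{\rm e}_\xi=\p_t+cD-3i\alpha\xi D^2-R_\xi,\qquad
R_\xi=P-\D B-B\D-\frac{B^2}{3i\alpha\xi}.
\end{equation}
By (H1) and the inclusion $H^1(0,T;L^2)\subset L^2_xL^\infty_t$, there are a
constant $\mu$ and a function $\omega$, both independent of $\xi$, such that
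\begin{equation}\label{M}
\|M(t)\|_{W^{3,\infty}}\le\mu,\qquad|M_t(x,t)|\le\omega(x),\qquad
\|\omega\|_{L^2}+\|\omega\|_{L^\infty}\le\mu .
\end{equation}

\subsection{A model equation}
Let $\psi(x)=\exp(-\sqrt{1+x^2})$.

\begin{lm}\label{model}
Assume {\rm(R)} on $\R$. There are $\nu,\xi_0,C>0$, depending only on
$\alpha,T,K,\mu$, with the following property. For $|\xi|\ge\xi_0$, the
evolution operator $U(t,s)$ of the parabolic system
\begin{equation}\label{mod}
v_t=-cDv+\beta D^2v,\qquad\beta=\nu+3i\alpha\xi,
\end{equation}
satisfies, for $0\le s\le t\le T$,
\[
\|U(t,s)h\|^2+\xi^2\int_s^t\big(\|\psi U(r,s)h\|^2+\|\psi U(t,r)^*h\|^2\big)dr
\le C\|h\|^2 .
\]
\end{lm}

\pf By reflecting $x$ we may assume $c>0$, and we take $c$ large. Extend $M$ to
$t>T$ by $M(x,T)$. The bound in (R) persists up to time $T+c^{-1/2}$, with a
larger $K$. Indeed, the added piece of a ray has length at most $c^{1/2}$ in
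$x$. On it, $M$ differs by at most $\mu c^{-1/2}$ from its values on the same
piece shifted back in time by $c^{-1/2}$, and Gronwall's inequality applies.

Let $\sigma(t)$ equal $1$ for $t\le T$, equal $0$ for $t\ge T+c^{-1/2}$, and be
linear in between. Let $\Phi(r)=\Phi(r;x,t)$ solve
$\Phi_r=-M(x+r,t+r/c)\Phi$ with $\Phi(0)=I$. For a parameter $1/c\le a\le1$,
put
\[
q=a+\psi^2,\qquad E(r)=e^{-ar}\sigma(t+r/c),\qquad
S(x,t)=\int_0^\infty q(x+r)E(r)^2\,\Phi(r)^*\Phi(r)\,dr .
\]
Write $|p|_S^2=\langle Sp,p\rangle$ and $S'=S_x-M^*S-SM$. The matrix $S$ is
Lipschitz continuous. We claim that, for $t\le T$,
\begin{gather}
C^{-1}q\le S\le C,\qquad S_t+cS'=2acS-cq,\label{S1}\\
|\langle S_tp,p'\rangle|\le Cc^{1/2}|p|_S\,|p'| .\label{S2}
\end{gather}
The upper bound for $S$ follows from (R), and the lower bound from the part
$0\le r\le1$ of the integral. The identity follows by differentiating
$|Y|_S^2$ along a ray, where $\dot Y=-cMY$.

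In (\ref{S2}), the term in which $E$ is differentiated is estimated by the
Cauchy--Schwarz inequality, since $|E_t|\le c^{1/2}e^{-ar}$. For the other
terms we use variation of constants. As $\sigma$ is nonincreasing,
\[
E(r)|\Phi_t(r)p|\le K\int_0^re^{-a(r-r')}b(r')\,dr',\qquad
b(r)=\omega(x+r)E(r)|\Phi(r)p| .
\]
Since $q\ge a$, (\ref{M}) gives $\|b\|_{L^1}\le\mu a^{-1/2}|p|_S$. By Young's
inequality, $E|\Phi_tp|$ is bounded by $K\|b\|_{L^1}$ in $L^\infty(dr)$ and by
$Ka^{-1/2}\|b\|_{L^1}$ in $L^2(dr)$. Its norm in $L^2(q(x+r)dr)$ is therefore
at most $Ca^{-1/2}|p|_S\le Cc^{1/2}|p|_S$. The same holds for $p'$, and
(\ref{S2}) follows by the Cauchy--Schwarz inequality.

We have
$\p_x\langle Sv,v'\rangle=\langle SDv,v'\rangle+\langle Sv,Dv'\rangle
+\langle S'v,v'\rangle$. A solution of (\ref{mod}) thus satisfies
\begin{equation}\label{en}
\frac d{dt}\int|v|_S^2\,dx=\int\Big\{\langle(S_t+cS')v,v\rangle-2\nu|Dv|_S^2
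-2\re\big(\beta\langle S'Dv,v\rangle\big)\Big\}dx .
\end{equation}
If $c\ge\nu^2$, then $|\beta|\le Cc^{1/2}$. Writing $S'=2aS-q-S_t/c$ and using
(\ref{S1}), (\ref{S2}) and $1/c\le a\le1$, we obtain
\[
|\beta\langle S'Dv,v\rangle|\le C_1(cq)^{1/2}|Dv|_S\,|v|,
\]
with $C_1$ independent of $\nu$ and $a$. Choose $\nu=C_1^2$. Then the right
side of (\ref{en}) is at most $\int(2ac|v|_S^2-\frac c2q|v|^2)\,dx$, and so
\begin{equation}\label{avg}
c\int_s^Te^{-2ac(r-s)}\big(a\|v(r)\|^2+\|\psi v(r)\|^2\big)dr\le C\|v(s)\|^2 .
\end{equation}
The choice $a=1/c$ gives the required bound for $\psi U(r,s)h$. We also have
\begin{equation}\label{mean}
\frac1{t-s}\int_s^t\|U(r,s)h\|^2dr\le C\|h\|^2 .
\end{equation}
For $t-s\ge1/c$, this is (\ref{avg}) with $ac=\max\{1,(t-s)^{-1}\}$. For
$t-s\le1/c$, it follows from $\frac d{dt}\|v\|^2\le Cc\|v\|^2$, which is
(\ref{en}) with $S=I$.

After the change of variables $(x,r)\mapsto(-x,T-r)$, the function $U(t,r)^*h$
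solves (\ref{mod}) with $\bar\beta$ and $M(-x,T-r)^*$ in place of $\beta$ and
$M$. The propagators along its rays are the adjoints of the original ones. So
the analogues of (\ref{avg}) and (\ref{mean}) hold for it, with the same $\nu$.
Finally,
\[
(U(t,s)h,h')=\frac1{t-s}\int_s^t\big(U(r,s)h,\,U(t,r)^*h'\big)\,dr,
\]
and the two versions of (\ref{mean}) give $\|U(t,s)\|\le C$. \qed

\subsection{The estimate on the whole line}
\begin{pr}\label{lineR}
Assume {\rm(R)} on $\R$. Then {\rm(\ref{la})} and {\rm(\ref{lb})} hold for $L$
with $(\mathcal X,\mathcal Y)=(CH^2,F)$. The constants depend only on $\alpha$,
$T$ and the constants in {\rm(H1)} and {\rm(R)}.
\end{pr}

\pf We first work at the level of $L^2$. Let $u\in CL^2$ and $Lu=f+g$, where
$f\in L^1L^2$, and $g\in L^2H^{-1}$ is supported in $0\le x\le2$. We show that
\begin{equation}\label{L2}
\|u\|_{CL^2}\le C\big(\|u(0)\|+\|f\|_{L^1L^2}+\|g\|_{L^2H^{-1}}\big),
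\end{equation}
and that $\|\psi u\|_{L^2H^1}$ has the same bound when $g=0$.

Let $\xi$ run over the integers with $|\xi|\ge\xi_0$. Write
$h_\xi={\rm e}_\xi^{-1}h$ and $\Pi_\xi=(\lambda+D)^{-4}$. By (\ref{M}) and a
Neumann series, $\lambda+D$ is an isomorphism from $H^{j+1}$ to $H^j$ for
$-4\le j\le3$, uniformly in $\xi$ and $t$, if $\lambda$ is large. Conjugation
by $\psi^{\pm1}$ only adds $\mp\psi'/\psi$ to $M$. Hence
$\|\psi^j\Pi_\xi h\|\simeq\|\psi^jh\|_{-4}$ for $j=0,\pm1$. For these $j$ we
also have
\[
\sum_\xi\xi^{2j}\big(1+(\eta-\xi)^2\big)^{-4}\simeq(1+\eta^2)^j,\qquad\eta\in\R .
\]
Plancherel's theorem now gives
\begin{equation}\label{sq}
\sum_\xi\xi^{2j}\|\psi^j\Pi_\xi h_\xi\|^2\simeq\|\psi^jh\|_j^2\quad(j=0,\pm1),
\qquad\sum_\xi\|h_\xi\|_{-1}^2\le C\|h\|^2 .
\end{equation}
The operator $\Pi_\xi$ commutes with $D$. By (\ref{id}), the function
$v=\Pi_\xi u_\xi$ solves (\ref{mod}) with the source term
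$\Pi_\xi f_\xi+\Pi_\xi g_\xi+N_\xi$, where
\[
N_\xi=-\nu D^2\Pi_\xi u_\xi+(\p_t\Pi_\xi)u_\xi+\Pi_\xi R_\xi u_\xi .
\]
The first two terms have norm at most $C\|u_\xi\|_{-1}$. For the second, use
$\p_t(\lambda+D)^{-1}=-(\lambda+D)^{-1}M_t(\lambda+D)^{-1}$. For the third,
write $R_\xi=\sum_{j=0}^3\p_x^j\circ r_j+\xi^{-1}r_4$, with bounded matrices
$r_j$ independent of $\xi$. Its norm is then at most
$C\sum_j\|(r_ju)_\xi\|_{-1}$. Thus
\[
\sum_\xi\|N_\xi(t)\|^2\le C\|u(t)\|^2 .
\]
Duhamel's formula and Lemma \ref{model} give
\[
\|v(t)\|\le C\Big(\|v(0)\|+\int_0^t\|\Pi_\xi f_\xi+N_\xi\|\,ds
+|\xi|^{-1}\|\psi^{-1}\Pi_\xi g_\xi\|_{L^2(0,t;L^2)}\Big),
\]
where the last term comes by duality from the bound on $\psi U(t,r)^*$. If
$g=0$, they give the same bound for $|\xi|\,\|\psi v\|_{L^2(0,t;L^2)}$. Take
$\ell^2$ norms in $\xi$, and use Minkowski's inequality, (\ref{sq}) and
Gronwall's inequality. This proves (\ref{L2}) and the bound on $\psi u$.

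For $u$ as in Lemma \ref{glue}, apply these estimates on $[0,t]$ to
$(\lambda+\D)^2u$. By (\ref{comm}) and Gronwall's inequality we obtain
(\ref{la}) and (\ref{lb}). \qed

\subsection{Existence and uniqueness}
Assume (R) on $\R_+$. Proposition \ref{lineR} and Lemma \ref{glue} give
\begin{equation}\label{ap}
\|u\|_{CH^2}\le C\big(\|u(0)\|_2+\|L^nu\|_F\big)
\qquad(u\in X^0,\ \Gamma u=0),
\end{equation}
uniformly in $n$. If also $u\in L^2H^4$, then $(L^n-L)u\to0$ in $L^2H^2$. So
(\ref{ap}) holds with $L$ in place of $L^n$ for such $u$.

Next, let $v\in CH^2$ satisfy $Lv=g\in L^1H^2$, and put $V=\int_0^tv\,ds$. Then
\[
\alpha V_{xxx}=v(t)-v(0)-\int_0^tg\,ds-\A(t)V(t)+\int_0^t(\p_s\A)V\,ds .
\]
Three applications of this identity give $V\in CH^5$ and
\begin{equation}\label{V}
\|V\|_{CH^5}\le C\big(\|v\|_{CH^2}+\|g\|_{L^1H^2}\big).
\end{equation}
The same holds for $L^n$, uniformly in $n$, and on every interval $[0,t]$.

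\emph{Uniqueness.} Let $v$ solve (\ref{ibvp}) with zero data. For $t<0$, put
$v=0$ and $\A(t)=\A(0)$. The function $v^h=h^{-1}(V(t)-V(t-h))$ lies in
$CH^5\cap C^1H^2$, with $v^h(0)=0$ and $\Gamma v^h=0$. Integration by parts in
$s$ gives
\[
Lv^h=\frac1h\int_{t-h}^t(\A(s)-\A(t))v(s)\,ds
=-\frac1h\int_{t-h}^t(\p_s\A)\big(V(s)-V(t-h)\big)\,ds .
\]
This tends to zero in $L^\infty H^2$, because $V\in CH^4$. By (\ref{ap}) for
$L$, we conclude that $v=\lim v^h=0$.

\emph{Existence.} First let $u_0=0$ and $f\in C_0^\infty((0,T);H^2)$. By Lemma
\ref{par}, (\ref{ap}) and (\ref{V}), the operators $L^n$ satisfy the hypotheses
of Lemma \ref{reg} with $l=1$ and $\kappa=2$, uniformly in $n$. We obtain
solutions of $L^nu^n=f$ that are bounded in $C^1H^2\cap CH^4$. A weak limit
solves (\ref{ibvp}) and lies in $W^{1,\infty}(0,T;H^2)\cap L^\infty H^4$, so
(\ref{ap}) for $L$ applies to it.

It follows that we can solve (\ref{ibvp}), with the estimate (\ref{ap}),
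whenever $u_0\in H^5\cap H^2_\Gamma$ and $f+Pu_0\in C_0^\infty((0,T);H^2)$.
These data are dense in $H^2_\Gamma\times F$. Hence (\ref{ibvp}) has a unique
solution for all $u_0\in H^2_\Gamma$ and $f\in F$, and
$\|u\|_{CH^2}\le C(\|u_0\|_2+\|f\|_F)$. Together with (\ref{V}), this is
(\ref{base}) for $L$ with $\kappa=2$, and Lemma \ref{reg} gives higher
regularity.

\subsection{Necessity}
Assume well-posedness in $H^2$, and extend the coefficients to $\R$ as in
section 4. The operator $(\lambda+\D)^{-1}$ is an integral from $-\infty$ to
$x$, so it preserves the property of vanishing for $x<1$. Apply (\ref{wp}) to
$(\lambda+\D)^{-2}u$ and use (\ref{comm}) and Gronwall's inequality. For $u$
vanishing in $x<1$, we get
\begin{equation}\label{wp0}
\|u(t)\|\le C\Big(\|u(s)\|+\int_s^t\|Lu\|\,dr\Big).
\end{equation}

Fix a ray in $x\ge1$ with $|\xi|$ large. Write it as $x=x(t)$, or as $t=t(x)$
for $x\in J$. Our test functions will be supported over $J$, so by reflection
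we may suppose $c>0$. Extend $M$ outside $[0,T]$ by its end values. With a
mollifier $\eta\in C_0^\infty(-1,1)$, put
\[
M^\sharp(x)=\int M(x,t(x)+\tau/c)\,\eta(\tau)\,d\tau,\qquad N=M-M^\sharp .
\]
Changing variables so that the shift falls on $\eta$, we see that $M^\sharp$ is
bounded in $W^{3,\infty}$, uniformly in the ray. Let $1\le\rho\le|\xi|$ and
$|t-t(x)|\le\rho/c$. By (\ref{M}) and the boundedness of $\p_x\p_tA_0$ and
$\p_xB$,
\begin{equation}\label{N}
|N|\le2\rho\,\omega(x)/c,\qquad|N|+|N_x|\le C/|\xi| .
\end{equation}
Let $\mathcal K(d)$ be the supremum of the norms of the forward propagators of
$\Psi'=-M^\sharp\Psi$ over subintervals of $J$ of length at most $d$. It is
finite, and $\mathcal K(1)\le e^\mu$.

Take $[x_0,x_1]\subset J$ with $\rho\le x_1-x_0\le d$, and a solution $\Psi$
with $|\Psi(x_0)|=1$. Fix a nonzero $\chi\in C_0^\infty(0,1)$ and set
\[
u={\rm e}_\xi v,\qquad v=\Psi(x)\,\chi\big((x-x(t))/\rho\big),\qquad
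t(x_0)\le t\le t(x_1-\rho).
\]
We have $v_t+cDv=cNv$. On the support of $v$, (\ref{N}) gives
$|D^2v|\le C(\rho^{-2}+|\xi|^{-1})|\Psi|$, and $|R_\xi v|\le C|\Psi|$. So
(\ref{id}) yields
\[
|Lu|\le C\big(1+|\xi|\rho^{-2}+\rho\,\omega(x)\big)\mathcal K(d)
\]
there. The time interval has length at most $\theta=d/c$, and each point $x$
lies in the support for a time at most $\rho/c$. Hence
\[
\int\|Lu\|\,dt\le C\rho^{1/2}\mathcal K(d)\,\Theta,\qquad
\Theta=\theta(1+|\xi|\rho^{-2})+\theta^{1/2}\rho/|\xi| .
\]
At the initial time, $\|u\|\le C\rho^{1/2}\mathcal K(\rho)$. At the final time,
$\|u\|\ge C^{-1}\rho^{1/2}|\Psi(x_1)|/\mathcal K(\rho)$. Therefore (\ref{wp0})
implies
\[
\mathcal K(d)\le C\,\mathcal K(\rho)\big(\mathcal K(\rho)+\Theta\,\mathcal K(d)\big).
\]
We use this twice. With $\rho=1$ and $d=\epsilon|\xi|$, for small $\epsilon$,
it gives $\mathcal K(\epsilon|\xi|)\le C$. With $\rho=|\xi|^{1/2}$ and
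$d=\epsilon'c$, for small $\epsilon'$, it then gives
$\mathcal K(\epsilon'c)\le C$. Since $|J|\le cT$, all forward propagators on
$J$ are bounded, uniformly in the ray. Finally,
$\int_J|N(x,t(x))|\,dx\le2\mu T$, so Gronwall's inequality transfers this bound
from $M^\sharp$ to $M$. This is (R), and the second main theorem is proved.

\begin{Th}\label{main2}
Let $\alpha\ne0$ and $T>0$, and let $A_0,A_1,A_2$ be arbitrary smooth matrices.
The following holds for {\rm(\ref{neg})} and for {\rm(\ref{pos})}.
\begin{itemize}
\item[\rm(i)] Let $w\in Z^2$, or more generally assume {\rm(H1)}. The problem
is well-posed in $H^2$ if and only if {\rm(R)} holds. In that case it is
uniquely solvable for every $f\in F$.
\item[\rm(ii)] Let $l\ge0$, $w\in Z^{\max\{l,2\}}$, $\p_t^lw\in L^2H^2$, and
assume {\rm(R)}. Let $u_0\in H^{2+3l}$ and $f\in Y^l$, with
$\p_t^lf\in L^2H^2$, satisfy the compatibility conditions up to order $l$. Then
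there is a unique solution $u\in\tilde X^l$.
\end{itemize}
\end{Th}

For $b\in L^2(\R_+)$, on any ray we have
$\int|\xi\,b(x(t))|\,dt\le(T/(3|\alpha|))^{1/2}\|b\|$. So for $w\in Z^2$, the
matrix $B$ in (R) may be replaced by the constant
$A_1(0)-A_0(0)^2/(3\alpha)$. In particular, (R) holds if this constant is
Hermitian and $A_0(w)+A_0(w)^*\ge0$. In (\ref{vf}), $A_0$ is skew-symmetric and
$A_1=0$. Theorem \ref{main2} thus applies to it whenever
$w=(v-v_\infty,v_x)\in Z^2$ for some constant vector $v_\infty$.

\section{The Case $w\in Z^1$}
Theorem \ref{main1} needs no regularity in time. We show that this is not so
for Theorem \ref{main2}. The reason is that a wave packet can be guided along a
parabola, which no ray can follow for long.

Put $z=y-\tau^2-\tau/2$. A direct calculation shows that
\[
v=\exp\Big\{\tau+(i-1)z^2+i\tau z
+i\Big(\frac{\tau^3}3+\frac{\tau^2}4-2\tau\Big)\Big\}
\]
solves $v_\tau=iv_{yy}+Vv$ with the real potential $V=3+z-8z^2$. Its norm is
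$\|v(\tau)\|=(\pi/2)^{1/4}e^\tau$. We have $V\le4$, and $V<0$ for $|z|\ge1$. On
any line $y=y_0+b\tau$, the set where $|z|\le1$ has measure at most $2\sqrt2$
in $\tau$. Hence $\int V_+\,d\tau\le12$ on every such line.

Multiplying $V$ and $v$ by cutoffs, we find for each $N\in\mathbf N$ a real
$V_N\in C_0^\infty(\R\times(0,N))$ and $v_N\in C_0^\infty(\R\times[0,N])$ such
that $V_N\le V_+$ and
\begin{equation}\label{ce}
\|v_N(N)\|\ge e^N,\qquad
\|v_N(0)\|+\int_0^N\|\p_\tau v_N-i\p_y^2v_N-V_Nv_N\|\,d\tau\le2 .
\end{equation}
Choose disjoint intervals $I_N=[t_N,t_N+N/\lambda_N]\subset(0,T)$. For a
frequency $\xi_N$ with $\alpha\xi_N>0$, put
$\rho_N=(3\alpha\xi_N/\lambda_N)^{1/2}$. Take a ray $x_N(t)$ of that frequency
over $I_N$, and define
\[
y=\frac{x-x_N(t)}{\rho_N},\qquad\tau=\lambda_N(t-t_N),\qquad
w_N=-\frac{\lambda_N}{\xi_N^2}V_N(y,\tau),\qquad
u_N={\rm e}_{\xi_N}v_N(y,\tau).
\]
We place the ray so far to the right that $w_N$ and $u_N$ vanish for $x<1$.
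Below, $C_N$ denotes constants independent of $\xi_N$. We choose the $\xi_N$
successively, with $|\xi_{N+1}|>2|\xi_N|$, so large that the following three
properties hold.

First, $\|w_N\|_{C^1H^N}\le C_N\rho_N^{-1/2}\le2^{-N}$. Hence $w=\sum_Nw_N$
belongs to $C^1H^j$ for every $j$.

Second, on any ray of frequency $\xi$ with $\xi^2/\xi_N^2\notin[1/2,2]$,
\[
\xi^2\int|w_N|\,dt\le
\frac{C_N\,\xi^2\rho_N}{\xi_N^2\,|\xi^2-\xi_N^2|}
\le C_N|\xi_N|^{-3/2}\le2^{-N}.
\]
For given $\xi$, at most one $N$ has $\xi^2/\xi_N^2\in[1/2,2]$. For that $N$
the ray is a line in the $(y,\tau)$ plane, so
$-\xi^2\int w_N\,dt\le2\int V_+\,d\tau\le24$. For $\A=w\p_x^2$ the coefficient
$B$ is a real scalar and does not affect $|Y|$. Thus (R) holds with $K=e^{25}$.

Third, on $I_N$ we have $w=w_N$ and
\[
Lu_N={\rm e}_{\xi_N}\big\{\lambda_N(\p_\tau v_N-i\p_y^2v_N-V_Nv_N)+r_N\big\},
\]
where $r_N\to0$ in $C_0^\infty$, as a function of $(y,\tau)$, when
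$|\xi_N|\to\infty$. Divide the three terms of (\ref{wp}), taken for $u_N$ on
$I_N$, by $\xi_N^2\rho_N^{1/2}$. They converge to the three terms of
(\ref{ce}). So for large $|\xi_N|$, the constant in (\ref{wp}) must be at least
$e^N/3$. As $N$ is arbitrary, (\ref{wp}) fails, and we have proved the
following.

\begin{Th}\label{main3}
For every $\alpha\ne0$ and $T>0$, there is a real function
$w\in\bigcap_jC^1([0,T];H^j(\R_+))\subset Z^1$ such that the equation
$u_t=\alpha u_{xxx}+wu_{xx}+f$ satisfies {\rm(R)}, but the corresponding
problem {\rm(\ref{neg})} or {\rm(\ref{pos})} is not well-posed in $H^2$.
Consequently, {\rm(R)} characterizes well-posedness for coefficients in $Z^l$
if and only if $l\ge2$.
\end{Th}

\begin{thebibliography}{99}
\bibitem{AI} M. Aiki and T. Iguchi, Solvability of an initial-boundary value
problem for a second order parabolic system with a third order dispersion term,
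SIAM J. Math. Anal. 44 (2012), 3388--3411. Numbering refers to arXiv:1201.0335.
\bibitem{AI2} M. Aiki and T. Iguchi, Motion of a vortex filament with axial
flow in the half space, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 31
(2014), 1311--1335.
\bibitem{Ak1} T. Akhunov, Local well-posedness of quasi-linear systems
generalizing KdV, Commun. Pure Appl. Anal. 12 (2013), 899--921.
\bibitem{Ak2} T. Akhunov, A sharp condition for the well-posedness of the
linear KdV-type equation, Proc. Amer. Math. Soc. 142 (2014), 4207--4220.
\bibitem{AW} D. M. Ambrose and J. D. Wright, Dispersion vs.\ anti-diffusion:
well-posedness in variable coefficient and quasilinear equations of KdV type,
Indiana Univ. Math. J. 62 (2013), 1237--1281.
\bibitem{Ch} H. Chihara, Fourth-order dispersive systems on the one-dimensional
torus, arXiv:1309.5293.
\bibitem{CF} A. C\'ordoba and C. Fefferman, Wave packets and Fourier integral
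operators, Comm. Partial Differential Equations 3 (1978), 979--1005.
\bibitem{Da} R. Datko, Uniform asymptotic stability of evolutionary processes
in a Banach space, SIAM J. Math. Anal. 3 (1972), 428--445.
\bibitem{Go} A. M. Gomilko, Conditions on the generator of a uniformly bounded
$C_0$-semigroup, Funct. Anal. Appl. 33 (1999), 294--296.
\bibitem{Ka} T. Kato, On the Cauchy problem for the (generalized)
Korteweg--de Vries equation, Adv. Math. Suppl. Stud. 8 (1983), 93--128.
\bibitem{Ki} T. Kim, Strict condition for the $L^2$-wellposedness of fifth and
sixth order dispersive equations, arXiv:2410.15104.
\bibitem{Mi} S. Mizohata, On the Cauchy Problem, Academic Press, 1985.
\bibitem{Mz} R. Mizuhara, The initial value problem for third and fourth order
dispersive equations in one space dimension, Funkcial. Ekvac. 49 (2006), 1--38.
\bibitem{SF} D.-H. Shi and D.-X. Feng, Characteristic conditions of the
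generation of $C_0$ semigroups in a Hilbert space, J. Math. Anal. Appl. 247
(2000), 356--376.
\bibitem{Ta} S. Tarama, Remarks on $L^2$-wellposed Cauchy problem for some
dispersive equations, J. Math. Kyoto Univ. 37 (1997), 757--765.
\end{thebibliography}
\end{document}
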